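\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\SS{{\mathbb S}^{2}}
\def\X{\mathsf X}
\def\Y{\mathsf Y}
\def\Z{\mathsf Z}
\def\SL{S\!L}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\cc{\mathfrak c}
\def\inn{{\rm in}}
\def\ex{{\rm ex}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Inverse Scattering with sign-indefinite boundary conditions]{Inverse Scattering for the Laplace operator with sign-indefinite boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kirsch's Factorization Method when the middle operator in the factorization of the Far Field Operator has no definite sign. The sign hypothesis cannot simply be dropped: for a ball which is sound-hard on a cap and sound-soft elsewhere, the Picard series diverges at almost every interior point. It can, however, be dropped along monotone one-parameter families of Lipschitz scatterers. Outside a set of parameters of Hausdorff dimension zero, a point belongs to the closure of the scatterer if and only if its regularized Picard series grows at most like a power of the logarithm of the regularization parameter. If the components are smooth and each carries a single boundary condition, the unmodified series identifies the scatterer. In particular, the classical method reconstructs almost every smooth obstacle made of sound-soft and sound-hard components, with no a priori information on their location.
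\end{abstract}

\maketitle

\section{Introduction}
In \cite{MP}, Mantile and Posilicano gave a model-independent version of the Factorization Method of Kirsch \cite{K98,KG}. It concerns self-adjoint Laplacians with boundary conditions on the Lipschitz boundary $\Gamma$ of a bounded open set $\Omega\subset\RE^3$. Their main result \cite[Theorem 4.14]{MP} starts from a factorization $F=LM^{-1}L^*$ of the Far Field Operator, at a wavenumber $k$ such that $k^2$ is not an interior eigenvalue. If $M$ is the sum of a \emph{sign-definite} operator and a compact one, then
\be\label{picard}
x\in\Omega\iff W(x):=\sum_j\frac{|\langle\psi_j,\phi^x\rangle|^2}{|z_j|}<+\infty\,.
\ee
Here $(z_j,\psi_j)$ is an eigensystem of the compact normal operator $F$, and $\phi^x(\xi)=e^{-ik\xi\cdot x}$, with the sign convention of \cite{KG}. The sign hypothesis excludes obstacles which are partly sound-soft and partly sound-hard, as well as semi-transparent interfaces whose strength changes sign. Since \eqref{picard} itself makes no reference to a sign, one would like to know whether the hypothesis is needed.

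We give two answers. The first is that \eqref{picard} is false without it (see Theorem \ref{ball}). If $\Omega$ is a ball, sound-hard on a cap smaller than a hemisphere and sound-soft elsewhere, and $k^2$ is not an interior eigenvalue for the Dirichlet or the mixed problem, then
$$
W(x)=+\infty\quad\text{for almost every }x\in\Omega\,.
$$

The second answer is positive (see Theorem \ref{main}). Put
$$
W_t(x):=\sum_j\frac{|\langle\psi_j,\phi^x\rangle|^2}{|z_j|+t}\,,\qquad t>0\,,
$$
and let the scatterer depend monotonically on a real parameter $s$, in the sense of Definition \ref{mono}. Then, for all $s$ outside a set of Hausdorff dimension zero,
\be\label{growth}
x\in\overline\Omega\iff W_t(x)=O\big(\log^p(1/t)\big)\ \text{as $t\downarrow0$, for some $p$}\,.
\ee
Moreover $W(x)<+\infty$ inside every smooth component which carries a single smooth boundary condition. If all components are of this kind, then
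\be\label{exact}
\Omega\subseteq\{x:W(x)<+\infty\}\subseteq\overline\Omega\,,
\ee
so that $\Omega$ is the interior of the set of convergence. The parameter only describes which scatterers are covered: the data are a single operator $F$. The ball shows that, in general, the logarithms in \eqref{growth} cannot be removed. We apply Theorem \ref{main} to:
\par\noindent$\bullet$ middle operators $M-sP$, with $P$ positive and no sign condition on $M$ (Subsection \ref{app-M});
\par\noindent$\bullet$ semi-transparent conditions of strength $\alpha+s$, for any real $\alpha\in L^\infty(\Gamma)$ (Subsection \ref{app-delta});
\par\noindent$\bullet$ Lipschitz obstacles with mixed Dirichlet and Robin conditions, $s$ being added to the Robin coefficient (Subsection \ref{app-robin});
\par\noindent$\bullet$ obstacles with sound-soft and sound-hard components, $s$ being a normal displacement of the sound-soft boundary (Subsection \ref{app-shape}).

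To our knowledge, the previous versions of the Factorization Method for such scatterers all restore a definite sign. For mixed obstacles one modifies $F$ by means of a known domain which contains one part and avoids the other, see \cite[Chapter 3]{KG}, \cite{F18} and the references there. For inhomogeneous media, a fixed sign on the boundary is assumed in \cite{LL}. The monotonicity method \cite{GH,AG,F21} treats indefinite scatterers with no exceptional parameters and at all frequencies. It is a different test, which counts eigenvalues of auxiliary operators attached to trial domains, and it does not decide the convergence of \eqref{picard}. Quantitative asymptotics of the Factorization Method for impedance obstacles are studied in \cite{PL}.

Our proofs borrow several known ideas. The monotonicity of the scattering matrix goes back to \cite{HR} (see also \cite{LL}), and averaging over a monotone parameter is the mechanism of Wegner's estimate \cite{W}. Lemma \ref{runge} follows the duality approach to quantitative Runge approximation of \cite{RuS,GRZ}. The counterexample rests on an identity of Rellich--Pohozaev type, obtained from a one-sided derivative as in \cite{RoS}.

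Two questions are not settled here. We do not know whether the exceptional set is empty for smooth, disjoint sound-soft and sound-hard components, so \eqref{exact} is not proved for every such obstacle. Nor do we decide the convergence of $W$ at points of $\Gamma$.

\section{Notations and preliminaries.}
\subsection{Notations.}{\ }
\par\noindent$\bullet$ $k>0$ is fixed. $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the scalar product of $L^2(\SS)$. All pairings are conjugate-linear in the first argument.
\par\noindent$\bullet$ $\Omega$ is a bounded open set with Lipschitz boundary $\Gamma$, outward normal $\nu$ and connected exterior. $B$ is a large ball centered at the origin.
\par\noindent$\bullet$ $v_g(x):=\langle\phi^x,g\rangle$ is the Herglotz wave with density $g$, and $\|g\|_\Omega:=\|v_g\|_{H^2(\Omega)}$.
\par\noindent$\bullet$ $\Z(\Omega):=\{v\in H^2(\Omega):(\Delta+k^2)v=0\}$.
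\par\noindent$\bullet$ $\Phi_x(y):=e^{ik|x-y|}/(4\pi|x-y|)$, and $\SL$ is the corresponding single-layer potential on $\Gamma$.
\par\noindent$\bullet$ $j_l$, $h_l$ are the spherical Bessel and outgoing Hankel functions, and $P_l$ are the Legendre polynomials.
\par\noindent$\bullet$ $\ell=\ell(t):=\log(1/t)$.
\par\noindent$\bullet$ $C$ and $c$ are positive constants which may change from line to line, and $\asymp$ means equivalence up to such constants.

\subsection{Herglotz waves on Lipschitz domains.}
For $n\ge1$, let $E_ng\in H^4(B)$ be the difference between $v_g$ and its Taylor polynomial of degree $n$ at the origin.

\begin{lemma}\label{markov}
The Hilbert--Schmidt norm of $E_n$ is at most $C4^{-n}$, and
\be\label{M}
\|v_g\|_{H^{m+2}(\Omega)}\le Cn^4\big(\|v_g\|_{H^m(\Omega)}+\|E_ng\|_{H^4(B)}\big)\,,\qquad m=0,2\,.
\ee
The constants depend only on $k$, $B$ and the Lipschitz character of $\Omega$.
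\end{lemma}
\begin{proof}
The kernel of $E_n$ is the Taylor remainder of a plane wave. Its derivatives of order at most four are $O(C^n/(n-4)!)$, which gives the first claim.

In each Lipschitz chart there are three independent directions in which every point of $\Omega$ is the origin of a segment of fixed length contained in $\Omega$. The one-dimensional Markov inequality in $L^2$ and Fubini's theorem therefore give $\|\nabla q\|_{L^2(\Omega)}\le Cn^2\|q\|_{L^2(\Omega)}$ for polynomials $q$ of degree at most $n$. Apply this twice to $v_g-E_ng$ and to its derivatives.
\end{proof}

\begin{lemma}\label{runge}
Let $U\in C^\infty_{\rm comp}(\RE^3)$ satisfy $(\Delta+k^2)U=0$ in $\Omega$. Then, for every $N$,
$$
d(t):=\inf_g\big(\|U-v_g\|_{H^2(\Omega)}+t^{1/2}\|g\|\big)=O(\ell^{-N})\qquad\text{as }t\downarrow0\,.
$$
\end{lemma}
\begin{proof}
Let $\overline\Omega$ and the support of $U$ lie in the ball $B_R$. By the Hahn--Banach theorem there is a functional $\mu$ on $H^2(\Omega)$, of norm at most one, with $\mu(U)=d(t)$ and $|\mu(v_g)|\le t^{1/2}\|g\|$. Regard $\mu$ as an element of $H^{-2}(\RE^3)$ supported in $\overline\Omega$, and put $w:=\Phi_0*\mu$. Then $\|w\|_{L^2(B_{5R})}\le C$, the far field of $w$ has norm at most $Ct^{1/2}$, and
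\be\label{dual}
d(t)=-\int w\,(\Delta+k^2)U\,.
\ee

For $|y|>R$ write $w(y)=\sum_l h_l(k|y|)\,Y_l(y/|y|)$, where $Y_l$ is a spherical harmonic of degree $l$. The bound on the far field, and the $L^2$ bound in $R<|y|<2R$, give
$$
|h_l(3kR)|\,\|Y_l\|\le C\min\big\{t^{1/2}(C(l+1))^{l+1},\,(3/4)^l\big\}\,.
$$
Splitting the sum at $l=\sqrt\ell$, we get $\|w\|_{L^2(B_{4R}\setminus B_{3R})}\le Ce^{-c\sqrt\ell}$.

We now use the three-ball inequality (see \cite{ARRV}): there is $\vartheta\in(0,1)$ such that solutions of the Helmholtz equation in concentric balls of radius $\varrho\le1$, $2\varrho$, $4\varrho$ satisfy $\|w\|_{L^2(B_{2\varrho})}\le C\|w\|_{L^2(B_\varrho)}^\vartheta\|w\|_{L^2(B_{4\varrho})}^{1-\vartheta}$. The exterior of $\Omega$ is connected and Lipschitz. Hence any point of $B_R$ at distance at least $r\le1/2$ from $\Omega$ is joined to the shell by a Harnack chain of at most $C\log(1/r)$ balls. Iterating along the chain and covering, we find $\gamma>0$ such that
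$$
\|w\|_{L^2(B_R\cap\{\dist(\cdot,\Omega)\ge r\})}\le Cr^{-3/2}\exp(-c\,r^\gamma\sqrt\ell)\,.
$$
On the rest of $B_R$, the function $(\Delta+k^2)U$ is $O(r^m)$ for every $m$, because it vanishes to infinite order on $\overline\Omega$. Take $r=\ell^{-1/(4\gamma)}$ in \eqref{dual}.
\end{proof}

\section{Direct Scattering Theory for monotone families.}
\subsection{The Far Field Operator.}
We normalize the far field of a radiating solution $w$ by $w(r\xi)=\frac{4\pi}{k}\frac{e^{ikr}}{r}\,w^\infty(\xi)+O(r^{-2})$. With $c_k:=k/(16\pi^2)$, one has $\Phi_x^\infty=c_k\phi^x$ and (see \cite[Chapter 2]{CK})
\be\label{far}
\langle h,w^\infty\rangle=c_k\int_{\partial B}\big(w\,\partial_\nu\overline{v_h}-\overline{v_h}\,\partial_\nu w\big)\,.
\ee
Given a scattering problem, let $u_g=v_g+w_g$ be the total field, and set $Fg:=w_g^\infty$ and $S:=1+2iF$. Let primes refer to a second problem. Using \eqref{far} for the mixed terms, and the radiation condition for the product of the scattered fields, one gets
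\be\label{wron}
\frac1{2i}\langle h,(S'^*S-1)g\rangle=c_k\int_{\partial B}\big(u_g\,\partial_\nu\overline{u'_h}-\overline{u'_h}\,\partial_\nu u_g\big)\,.
\ee
For self-adjoint boundary conditions, taking the same problem twice shows that $S$ is unitary. The left-hand side then equals $\langle h,S'^*(F-F')g\rangle$. We retain only the following properties.

\begin{definition}\label{scat}
A \emph{scatterer supported in $\Omega$} is a linear map $K:\Z(\Omega)\to L^2(\SS)$ such that
\be\label{K}
|\langle h,Kv\rangle|\le C\,\|h\|_\Omega\,\|v\|_{H^2(\Omega)}
\ee
and such that $S=1+2iF$ is unitary, where $Fg:=Kv_g$.
\end{definition}

In the examples, $Kv$ is the far field produced by the incident field $v$. The operator $F$ is compact and normal, and $\|Fg\|^2=\im\langle g,Fg\rangle$. Let $\{\psi_j\}$ be an orthonormal basis of eigenvectors, with eigenvalues $z_j$. Then $\im z_j\ge0$ and $|z_j|\le1$. We set
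$$
J_n:=\{j:2^{-n}<|z_j|\le2^{1-n}\}\,,\qquad\Theta(t):=\sum_j\frac{\|\psi_j\|_\Omega^2}{|z_j|+t}\,.
$$
By \eqref{K}, $\|Fg\|\le C\|g\|_\Omega$. The map $g\mapsto v_g-E_ng$ has rank at most $(n+1)^3$. So, by Lemma \ref{markov}, all but $(n+1)^3$ eigenvalues have modulus at most $C4^{-n}$. Consequently
\be\label{count}
\#J_n\le Cn^3\,,\qquad\sum_j\frac{|z_j|}{|z_j|+2^{-n}}\le Cn^3\,.
\ee

\begin{definition}
A scatterer is \emph{tame} if $F$ is injective and there are $C$ and $p$ such that $\|\psi_j\|^2_\Omega\le Cn^p|z_j|$ for all $n\ge1$ and $j\in J_n$.
\end{definition}

For a coercive middle operator, such a bound holds with $p=0$ in the energy norm. Tameness is our substitute for coercivity.

\subsection{Monotone families.}
\begin{definition}\label{mono}
Let $I$ be a compact interval. Let $\Omega_s$, $s\in I$, be the image of $\Omega$ under the flow of a smooth compactly supported vector field, possibly zero, and write $\|g\|_s:=\|g\|_{\Omega_s}$. Scatterers supported in $\Omega_s$ form a \emph{monotone family} if \eqref{K} holds uniformly in $s$, the map $s\mapsto F_s$ is $C^1$ in the trace norm, and $Q_s:=S_s^*\,dF_s/ds$ satisfies, uniformly in $s$ and $g$,
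\be\label{H1}
0\le\langle g,Q_sg\rangle\le C\|g\|_s^2\,,
\ee
\be\label{H2}
\|v_g\|^2_{L^2(\Omega_s)}\le C\big(|\langle g,F_sg\rangle|+\langle g,Q_sg\rangle^{1/2}\|g\|_s\big)\,.
\ee
\end{definition}

\begin{lemma}\label{wegner}
For a monotone family, $\int_I\Theta_s(2^{-n})\,ds\le Cn^{20}$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Let $t=2^{-n}$ and $q_j:=\langle\psi_j,Q_s\psi_j\rangle\ge0$; we omit the dependence of $z_j$, $\psi_j$, $q_j$ on $s$. For $r\in[t,2]$, the spectrum of $1+F_s/(ir)$ lies in $\{\re z\ge1\}$. Hence the function
$$
\Xi(s):=\im\tr\log\big(1+F_s/(ir)\big)=\sum_j\arg\big(1+z_j/(ir)\big)\,,
$$
defined with the principal branch, is $C^1$. Each term has modulus at most $\min\{\pi/2,|z_j|/r\}$, so $|\Xi|\le Cn^3$ by \eqref{count}. Since $\frac{1+2iz}{z+ir}=2i+\frac{1+2r}{z+ir}$,
$$
\Xi'(s)=\im\tr\big((F_s+ir)^{-1}S_sQ_s\big)=\sum_jq_j\Big(2-(1+2r)\frac{r+\im z_j}{|z_j+ir|^2}\Big)\,.
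$$
As $\tr Q_s$ is bounded, it follows that
$$
\int_I\sum_j\frac{r\,q_j}{(|z_j|+r)^2}\,ds\le Cn^3\,.
$$
Integrate over $[t,2]$ against $dr/r$, and use $\int_t^2(|z_j|+r)^{-2}dr\ge\frac12(|z_j|+t)^{-1}$. This gives
\be\label{avg}
\int_I\sum_j\frac{q_j}{|z_j|+t}\,ds\le Cn^4\,.
\ee
By \eqref{M} with $m=0$, \eqref{H2} and Young's inequality,
$$
\|\psi_j\|_s^2\le Cn^{16}\big(|z_j|+q_j+\|E_n\psi_j\|_{H^4(B)}^2\big)\,.
$$
Divide by $|z_j|+t$, sum over $j$ and integrate over $I$. The three terms are bounded by \eqref{count}, \eqref{avg} and Lemma \ref{markov}, respectively.
\end{proof}

\begin{theorem}\label{tame}
In a monotone family, the set of parameters for which the scatterer is not tame has Hausdorff dimension zero.
\end{theorem}
\begin{proof}
Let $t=2^{-n}$. Define the positive operator $A_s$, which depends on $n$, by $\|A_sg\|^2=\|g\|_s^2+t\|g\|^2$, and put
$$
\mu_n(s):=\|A_s(F_s+it)^{-1}A_s\|\,.
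$$
Since $|z_j+it|\ge(|z_j|+t)/\sqrt2$, one has $\mu_n(s)\le\sqrt2\,\|A_s(|F_s|+t)^{-1/2}\|^2\le\sqrt2\,(1+\Theta_s(t))$. Thus
\be\label{mu}
\int_I\mu_n(s)\,ds\le Cn^{20}\,.
\ee

Next we show that large values of $\mu_n$ persist. The volume of $\Omega_{s'}\setminus\Omega_s$ is at most $C|s-s'|$. By the embedding $H^4\hookrightarrow C^2$ and \eqref{M} with $m=2$,
$$
\|g\|_{s'}^2\le\|g\|_s^2+C|s-s'|\,n^8\|A_{s'}g\|^2\,.
$$
Hence $\frac12A_s^2\le A_{s'}^2\le2A_s^2$ whenever $|s-s'|\le cn^{-8}$. By \eqref{K}, $\|S_s^*h\|_s\le\|h\|_s+C\|F_s^*h\|\le C\|h\|_s$. So \eqref{H1} gives $|\langle h,(dF_s/ds)g\rangle|\le C\|h\|_s\|g\|_s$, and therefore $\|A_s^{-1}(F_{s'}-F_s)A_s^{-1}\|\le C|s-s'|$ in the same range. Since
$$
\frac1{\mu_n(s)}=\inf_{g\ne0}\frac{\|A_s^{-1}(F_s+it)g\|}{\|A_sg\|}\,,
$$
we obtain
\be\label{persist}
\frac1{\mu_n(s')}\le C\Big(\frac1{\mu_n(s)}+|s-s'|\Big)\,,\qquad|s-s'|\le cn^{-8}\,.
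\ee

Fix an integer $p>8$ and let $I_{n,p}:=\{s\in I:\mu_n(s)>n^p\}$. For large $n$, \eqref{persist} gives $\mu_n\ge cn^p$ at all points of $I$ within distance $n^{-p}$ of $I_{n,p}$. By \eqref{mu}, a $2n^{-p}$-separated subset of $I_{n,p}$ has at most $Cn^{20}$ points. So $I_{n,p}$ is covered by $Cn^{20}$ intervals of length $4n^{-p}$, and $\limsup_nI_{n,p}$ has dimension at most $21/p$. The set $\bigcap_p\limsup_nI_{n,p}$ therefore has dimension zero.

If $s$ lies outside this set, then $\mu_n(s)\le Cn^p$ for some $p$ and all $n$. Whenever $|z_j|\le2t$,
$$
\|\psi_j\|_s\le\|A_s\psi_j\|=|z_j+it|\,\big\|A_s(F_s+it)^{-1}A_s\,A_s^{-1}\psi_j\big\|\le3\,t^{1/2}\mu_n(s)\,.
$$
For $j\in J_n$ this is the required bound. If $z_j=0$, letting $n\to\infty$ would give $v_{\psi_j}=0$ in $\Omega_s$, hence $\psi_j=0$. So $F_s$ is injective.
\end{proof}

\section{Inverse Scattering for the Laplace operator with sign-indefinite boundary conditions.}
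\begin{definition}
A point $x\in\Omega$ is \emph{regular} if $\phi^x=K(U|\Omega)$ for some $U\in C^\infty_{\rm comp}(\RE^3)$ which solves the Helmholtz equation in $\Omega$.
\end{definition}

\begin{lemma}\label{crit}
For a tame scatterer the following hold as $t\downarrow0$.
\par\noindent{\rm 1)} There is $p$ such that $\sup_{x\in\overline\Omega}W_t(x)=O(\ell^p)$.
\par\noindent{\rm 2)} If $x\notin\overline\Omega$, then $\ell^{-N}W_t(x)\to+\infty$ for every $N$.
\par\noindent{\rm 3)} If $x\in\Omega$ is regular, then $W(x)<+\infty$.
\end{lemma}
\begin{proof}
By tameness and \eqref{count}, after increasing $p$,
\be\label{shell}
\sum_{j\in J_n}\frac{\|\psi_j\|_\Omega^2}{|z_j|}\le Cn^{p-1}\,,\qquad\Theta(t)\le C\sum_nn^{p-1}\min\{1,2^{-n}/t\}\le C\ell^p\,.
\ee

1) For $x\in\overline\Omega$, the Sobolev embedding gives $|\langle\psi_j,\phi^x\rangle|=|v_{\psi_j}(x)|\le C\|\psi_j\|_\Omega$. Hence $W_t(x)\le C\Theta(t)$.

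2) Apply Lemma \ref{runge} to the union of $\Omega$ and a small ball around $x$. Take $U$ equal to zero near $\overline\Omega$ and to a plane wave near the ball. For every $N$ and all small $t$, we obtain $g$ with $|v_g(x)|\ge1/2$ and $\|g\|_\Omega+t^{1/2}\|g\|\le C\ell^{-N}$. By \eqref{K},
$$
\langle g,(|F|+t)g\rangle\le2t\|g\|^2+\sum_{|z_j|>t}\frac{|\langle\psi_j,Fg\rangle|^2}{|z_j|}\le2t\|g\|^2+C\Theta(t)\|g\|_\Omega^2\le C\ell^{p-2N}\,.
$$
The claim follows from $\frac14\le|\langle\phi^x,g\rangle|^2\le W_t(x)\,\langle g,(|F|+t)g\rangle$.

3) For any $g$, one has $\langle\psi_j,\phi^x\rangle=\langle\psi_j,K(U-v_g)\rangle+z_j\langle\psi_j,g\rangle$. By \eqref{K} and \eqref{shell},
$$
\sum_{j\in J_n}\frac{|\langle\psi_j,\phi^x\rangle|^2}{|z_j|}\le Cn^{p-1}\big(\|U-v_g\|^2_{H^2(\Omega)}+2^{-n}\|g\|^2\big)\,.
$$
By Lemma \ref{runge} with $t=2^{-n}$, we can choose $g$ so that the right-hand side is $O(n^{-2})$.
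\end{proof}

Theorem \ref{tame} and Lemma \ref{crit} together give our main positive result.

\begin{theorem}\label{main}
Given a monotone family, there is a set $\mathcal N\subset I$ of Hausdorff dimension zero such that, for every $s\in I\setminus\mathcal N$ and every $x\in\RE^3$,
$$
x\in\overline{\Omega_s}\iff W_t(x)=O\big(\log^p(1/t)\big)\ \text{for some }p\,,
$$
where $W_t$ is computed from $F_s$. Moreover, $W(x)=+\infty$ outside $\overline{\Omega_s}$, and $W(x)<+\infty$ at every regular point of $\Omega_s$. If all points of $\Omega_s$ are regular, then $\Omega_s$ is the interior of $\{x:W(x)<+\infty\}$.
\end{theorem}

\subsection{Applications.}
In all the examples, the kernel of $F_s$ is smooth jointly in $s$ and the angular variables. Hence $F_s$ is $C^1$ in the trace norm. For the well-posedness of the boundary value problems we refer to \cite{McL,CK}. A countable union of sets of dimension zero has dimension zero, so Theorem \ref{main} extends to any union of intervals on which its hypotheses hold locally.

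\subsubsection{Middle operators without a sign.}\label{app-M}
We consider the Dirichlet and Neumann settings of \cite[Theorem 4.14]{MP}. Let either $\gamma v=v|\Gamma$ and $\X=H^r(\Gamma)$ with $0\le r\le\frac12$, or $\gamma v=\partial_\nu v$ and $\X=H^r(\Gamma)$ with $-1\le r\le-\frac12$. Suppose that $k^2$ is not a Dirichlet, respectively Neumann, eigenvalue of $-\Delta$ in $\Omega$. Define $L:\X^*\to L^2(\SS)$ by $L^*g=\gamma v_g$. It is injective, by Rellich's lemma and the jump relations.

Let $M:\X^*\to\X$ be \emph{any} isomorphism such that $1+2iLM^{-1}L^*$ is unitary; normalization constants are absorbed in $M$. Since $L$ is injective, unitarity is equivalent to
\be\label{unit}
M^*-M=2iL^*L\,.
\ee
Let $P=P^*:\X^*\to\X$ be bounded, with $\langle\varphi,P\varphi\rangle_{\X^*,\X}\ge c\|\varphi\|^2_{\X^*}$. Put $M_s:=M-sP$, for $s$ in a compact interval on which $M_s$ is invertible. Then $M_s$ satisfies \eqref{unit}, and $K_s:=LM_s^{-1}\gamma$ is a scatterer. By \eqref{unit}, $S_s^*L=L(M_s^*)^{-1}M_s$. Hence
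$$
Q_s=L(M_s^*)^{-1}PM_s^{-1}L^*\,,\qquad\langle g,Q_sg\rangle\asymp\|\gamma v_g\|_\X^2\,,
$$
which gives \eqref{H1}. The well-posedness of the interior problem and interpolation give, with the upper sign in the Dirichlet case,
\be\label{interp}
\|v\|^2_{H^1(\Omega)}\le C\|\gamma v\|^2_{H^{\pm1/2}(\Gamma)}\le C\|\gamma v\|_\X\|v\|_{H^2(\Omega)}\,,\qquad v\in\Z(\Omega)\,.
\ee
This is \eqref{H2}. So Theorem \ref{main} applies, with no decomposition of $M$ required.

\subsubsection{Semi-transparent conditions of variable sign.}\label{app-delta}
Let $\alpha\in L^\infty(\Gamma)$ be real-valued, put $\alpha_s:=\alpha+s$, and suppose that $k^2$ is not a Dirichlet eigenvalue. The total field solves $u=v+\SL(\alpha_su)$. That is, $u$ is continuous across $\Gamma$ and its normal derivative jumps by $\alpha_su$.

By the Fredholm alternative and Rellich's lemma, $v|\Gamma\mapsto u|\Gamma$ is an isomorphism of $L^2(\Gamma)$ for every real $s$. One has $\langle h,K_sv\rangle=c_k\int_\Gamma\alpha_su\,\overline{v_h}$, and \eqref{wron} gives
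$$
\langle g,Q_sg\rangle=c_k\|u_g\|^2_{L^2(\Gamma)}\asymp\|v_g\|^2_{L^2(\Gamma)}\,.
$$
By \eqref{interp}, the family is monotone. Thus \eqref{growth} holds for all real $s$ outside a set of dimension zero.

Let $\Omega'$ be a smooth component of $\Omega$ on whose boundary $\alpha_s$ is smooth and nowhere zero. Then every $x\in\Omega'$ is regular. Indeed, let $\varphi$ be the Poisson kernel of $\Omega'$ with pole $x$, so that $\SL\varphi=\Phi_x$ outside $\Omega'$. Let $U$ be the solution in $\Omega'$ with boundary value $\varphi/\alpha_s-\Phi_x$, and let $U=-\Phi_x$ in the other components. Then $U$ has a smooth extension to $\RE^3$, and $K_sU=c_k\phi^x$.

\subsubsection{Obstacles with mixed boundary conditions.}\label{app-robin}
Let $\Gamma_D,\Gamma_N$ be a Lipschitz dissection of $\Gamma$, let $b\in L^\infty(\Gamma)$ be real-valued, and impose
\be\label{bc}
u=0\ \text{ on }\Gamma_D\,,\qquad\partial_\nu u+bu=0\ \text{ on }\Gamma_N\,.
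\ee
Suppose that $k^2$ is not an eigenvalue of $-\Delta$ in $\Omega$ with these conditions. For an $H^1$ solution $v$ in $\Omega$, let $w$ be the radiating solution such that the Cauchy data of $u=v+w$ satisfy \eqref{bc}, and set $Kv:=w^\infty$. Moving the integral in \eqref{far} to $\Gamma$ proves \eqref{K}. By Rellich's lemma and the assumption on $k$, $K$ is injective.

Let $\Omega'$ be a smooth component whose boundary lies entirely in $\Gamma_D$, or entirely in $\Gamma_N$ with $b$ smooth there. Then every $x\in\Omega'$ is regular. Indeed, take for $U$ the solution in $\Omega$ with the same boundary data as $-\Phi_x$. It is smooth up to $\partial\Omega'$, it equals $-\Phi_x$ in the other components, and $KU=c_k\phi^x$.

To verify \eqref{H2}, consider
$$
\mathcal E:=\re\int_\Gamma(\bar v\,\partial_\nu v-\bar w\,\partial_\nu w)\,.
$$
By Green's formula, $\mathcal E\ge\|v\|^2_{H^1(\Omega)}-C[v]^2$, where
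$$
[v]:=\|v\|_{L^2(\Omega)}+\|v\|_{L^2(\Gamma)}+\|w\|_{L^2(\Gamma)}+\|w\|_{L^2(B\setminus\Omega)}+\|w\|_{C^1(\partial B)}\,.
$$
This seminorm is compact with respect to $\|v\|_{H^1(\Omega)}$, and $K$ is injective. Arguing by contradiction with a weakly convergent sequence, one gets
\be\label{ehr}
[v]\le\varepsilon\|v\|_{H^1(\Omega)}+C_\varepsilon\|Kv\|\qquad\text{for every }\varepsilon>0\,.
\ee
For $v=v_g$, recall that $\|Kv\|^2\le|\langle g,Fg\rangle|$. Expanding $u=v+w$ and using \eqref{far} on $\Gamma$, one finds
\begin{align}
\mathcal E&=-c_k^{-1}\re\langle g,Fg\rangle+\re\int_\Gamma\bar u\,(2\partial_\nu v-\partial_\nu u)\label{E1}\\
&=c_k^{-1}\re\langle g,Fg\rangle+\re\int_\Gamma(2\bar v-\bar u)\,\partial_\nu u\,.\label{E2}
\end{align}
Since $\int_\Gamma\bar u\,\partial_\nu u=-\int_\Gamma b|u|^2$, \eqref{ehr} and \eqref{E1} give
\be\label{rob}
\|v_g\|^2_{H^1(\Omega)}\le C\big(|\langle g,Fg\rangle|+\|u_g\|_{L^2(\Gamma)}\|g\|_\Omega\big)\,.
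\ee

Now replace $b$ by $b+s$. By analytic Fredholm theory, $k^2$ is an interior eigenvalue only for a discrete set of $s$. On compact intervals avoiding that set, the above constants are uniform. By \eqref{wron}, $\langle g,Q_sg\rangle=c_k\|u_g\|^2_{L^2(\Gamma)}$. Thus \eqref{H1} holds, and \eqref{rob} gives \eqref{H2}. So Theorem \ref{main} applies for all real $s$ outside a set of dimension zero.

\subsubsection{Obstacles with sound-soft and sound-hard components.}\label{app-shape}
In the previous setting, let $\Omega=\Omega_D\cup\Omega_N$, where the two parts have disjoint closures. Let $\Gamma_D=\partial\Omega_D$ be smooth and $\Gamma_N=\partial\Omega_N$. We keep $b$ fixed and move $\Omega$ by the flow of a smooth field $V$ which vanishes near $\overline{\Omega_N}$ and satisfies $V\cdot\nu<0$ on $\Gamma_D$. Denote the displaced sound-soft boundary by $\Gamma_{D,s}$.

After pulling back by the flow, the interior and exterior variational problems depend smoothly on $s$. So, for small $|s|$, $k^2$ is still not an interior eigenvalue. Moreover \eqref{ehr} holds uniformly, by the same compactness argument with $s$ allowed to vary along the sequence.

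The derivative of $u_g$ with respect to $s$ is the radiating solution which equals $-(V\cdot\nu)\partial_\nu u_g$ on $\Gamma_{D,s}$ and satisfies the homogeneous condition on $\Gamma_N$ (see \cite{HR,K93}). Differentiating \eqref{wron} gives Hadamard's formula
$$
\langle g,Q_sg\rangle=-c_k\int_{\Gamma_{D,s}}(V\cdot\nu)\,|\partial_\nu u_g|^2\asymp\|\partial_\nu u_g\|^2_{L^2(\Gamma_{D,s})}\,.
$$
Then \eqref{H1} follows from $H^2$ regularity near $\Gamma_{D,s}$. In \eqref{E2}, the integral over $\Gamma_N$ is $O([v]^2)$. The integral over $\Gamma_{D,s}$ is at most $C\|g\|_s\|\partial_\nu u_g\|_{L^2(\Gamma_{D,s})}$. With \eqref{ehr}, this gives \eqref{H2}. Taking $b=0$, and $V$ equal to the inward unit normal field of the parallel surfaces near $\Gamma_D$, we obtain the following.

\begin{corollary}
Let $\Omega$ be the union of a smooth sound-soft obstacle $\Omega_D$ and a smooth sound-hard obstacle $\Omega_N$, with disjoint closures. Suppose that $k^2$ is neither a Dirichlet eigenvalue of $\Omega_D$ nor a Neumann eigenvalue of $\Omega_N$. Let $\Omega_s$ be obtained by replacing $\partial\Omega_D$ with its parallel surface at signed distance $s$. Then, for all small $s$ outside a set of Hausdorff dimension zero,
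$$
\Omega_s\subseteq\Big\{x:\sum_j\frac{|\langle\psi_j,\phi^x\rangle|^2}{|z_j|}<+\infty\Big\}\subseteq\overline{\Omega_s}\,.
$$
\end{corollary}

\section{Inverse Scattering for a ball with mixed boundary conditions.}
In this section $\Omega$ is the unit ball and $\theta$ is the polar angle. We impose \eqref{bc} with
$$
\Gamma_N=\{\cos\theta>a\}\,,\qquad0<a<1\,,\qquad b\ \text{constant}\,,\qquad\beta:=\tfrac12-b>0\,.
$$
The sound-hard cap corresponds to $b=0$. We suppose that $k^2$ is neither a Dirichlet eigenvalue nor an eigenvalue of the interior mixed problem; for $b=0$ this holds for all small $k$.

The proof has two steps. A Pohozaev identity shows that $Fg=\phi^x$ cannot be solved too accurately at any level of regularization (Lemma \ref{lower}). The axially symmetric eigenvalues of $F$ are then too sparse for this to be compatible with $W(x)<+\infty$.

\subsection{Operators on the sphere.}
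All functions on $\Gamma$ are now zonal, $y=\sum_ly_lP_l(\cos\theta)$, and $(\cdot,\cdot)$ is the $L^2(\Gamma)$ pairing. Let $D_0P_l=(l+\frac12)P_l$. This is an elliptic pseudodifferential operator of order one, and
$$
\|y\|_{1/2}^2:=(D_0y,y)=2\pi\sum_l|y_l|^2
$$
is a norm on $H^{1/2}(\Gamma)$. The operator $X:=\sin\theta\,\partial_\theta+\frac12\cos\theta$ satisfies
\be\label{X}
XP_l=\tfrac{l+1}2P_{l+1}-\tfrac l2P_{l-1}\,,\qquad\re(y,Xy)=-\tfrac12\int_\Gamma\cos\theta\,|y|^2\,.
\ee
By the first identity, $D_0X=-X^*D_0$.

The group $T_\tau:=e^{\tau X}$ acts by composition with a conformal flow, followed by multiplication by a smooth factor. It is strongly continuous on every Sobolev space and unitary for $\|\cdot\|_{1/2}$. For $\tau>0$ it moves supports towards the pole $\theta=0$.

Let $\Y$ be the space of zonal functions in $H^{1/2}(\Gamma)$ supported in $\overline{\Gamma_N}$, and let $\Pi$ be the $\|\cdot\|_{1/2}$-orthogonal projection onto $\Y$. Smooth functions compactly supported in $\Gamma_N$ are dense in $\Y$, and $T_\tau\Y\subseteq\Y$ for $\tau\ge0$.

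\begin{lemma}\label{poh}
{\rm 1)} If $y\in\Y$, $p\in H^{1/2}(\Gamma)$ and $D_0y=p$ in $\Gamma_N$, then
$$
\kappa(y):=\lim_{\tau\downarrow0}\tau^{-1}\|T_\tau y-y\|_{1/2}^2=-2\re(p,Xy)\,.
$$
In particular $-2\re(p,Xy)\ge0$.
\par\noindent{\rm 2)} There is such a $y$ with $\kappa(y)>0$.
\par\noindent{\rm 3)} If $y,p\in L^2(\Gamma)$, $y$ is supported in $\overline{\Gamma_N}$ and $D_0y=p$ in $\Gamma_N$, then $y\in\Y$.
\end{lemma}
\begin{proof}
1) By unitarity, and since $T_\tau y-y\in\Y$,
$$
\|T_\tau y-y\|^2_{1/2}=-2\re(D_0y,T_\tau y-y)=-2\re(p,T_\tau y-y)\,.
$$
Moreover $\tau^{-1}(T_\tau y-y)\to Xy$ in $H^{-1/2}(\Gamma)$.

2) Let $h\ne0$ be smooth and supported in a closed band of $\Gamma\setminus\overline{\Gamma_N}$ which avoids the pole $\theta=\pi$. Put $y^\tau:=\Pi T_\tau h$. Then $D_0y^\tau=D_0T_\tau h$ in $\Gamma_N$, and
$$
\frac d{d\tau}\|y^\tau\|^2_{1/2}=2\re(y^\tau,D_0XT_\tau h)=-2\re(Xy^\tau,D_0T_\tau h)=\kappa(y^\tau)\,.
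$$
Now $\|y^0\|_{1/2}<\|h\|_{1/2}$. For large $\tau$, instead, $T_\tau h\in\Y$ and $\|y^\tau\|_{1/2}=\|h\|_{1/2}$. So $\kappa(y^\tau)>0$ for some $\tau$.

3) After subtracting $\Pi D_0^{-1}p$, we may suppose that $p=0$, and we show that $y=0$. By ellipticity, $y$ is smooth in $\Gamma_N$, hence near both poles. For real $\eta\in C^\infty_{\rm comp}(\RE)$, put $y[\eta]:=\int\eta(\tau)T_\tau y\,d\tau$. Since $Xy[\eta]=-y[\eta']$ and $X$ is elliptic on zonal functions away from the poles, $y[\eta]$ is smooth.

Consider the distribution $\lambda(\eta):=(y,D_0y[\eta])$. With $\check\eta(\tau):=\eta(-\tau)$, the invariance of $D_0$ gives
\be\label{auto}
(y[\zeta],D_0y[\eta])=\overline{\lambda(\check\eta*\zeta)}\,.
\ee
Letting $\zeta$ tend to the Dirac mass, we get $\lambda(\eta)=\overline{\lambda(\check\eta)}$. If $\eta$ is supported in $(0,\infty)$, then $y[\eta]$ is compactly supported in $\Gamma_N$, and so $\lambda(\eta)=0$. Hence $\lambda$ is supported at the origin.

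Thus $\lambda(\eta)=\lambda(\eta_\delta)$, where $\eta_\delta(\tau):=\eta(\tau)\chi(\tau/\delta)$ and $\chi$ is a cut-off equal to one near $0$. As $\delta\to0$, $y[\eta_\delta]$ tends to zero in $L^2$, and smoothly near the poles. Since $\eta_\delta'$ has mean zero and is bounded in $L^1$,
$$
Xy[\eta_\delta]=-\int\eta_\delta'(\tau)\,(T_\tau y-y)\,d\tau\to0\quad\text{in }L^2(\Gamma)\,.
$$
So $y[\eta_\delta]\to0$ in $H^1(\Gamma)$, and $\lambda(\eta)=0$. By \eqref{auto} with $\zeta=\eta$, $y[\eta]=0$ for every $\eta$, whence $y=0$.
\end{proof}

Define the Dirichlet-to-Neumann operators, corrected by $b$, as
$$
D_\inn P_l:=\Big(\frac{kj_l'(k)}{j_l(k)}+b\Big)P_l\,,\qquad D_\ex P_l:=-\Big(\frac{kh_l'(k)}{h_l(k)}+b\Big)P_l\,,
$$
and let $D:=D_\inn+D_\ex$. By the Wronskian relation, no eigenvalue of $D$ vanishes. We use the standard asymptotics
\be\label{bessel}
j_l(k)=\frac{k^l}{(2l+1)!!}\big(1+O(l^{-1})\big)\,,\qquad h_l(k)=\frac{(2l-1)!!}{i\,k^{l+1}}\big(1+O(l^{-1})\big)\,.
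\ee
Together with the recurrence relations, they show that, up to multipliers of size $O(l^{-2})$,
$$
D_\inn=D_0-\beta-\tfrac{k^2}2D_0^{-1}\,,\qquad D_\ex=D_0+\beta-\tfrac{k^2}2D_0^{-1}\,.
$$
For $y\in H^{1/2}(\Gamma)$, put
$$
\cc_{\inn/\ex}(y):=2\re\big((D_{\inn/\ex}-D_0)y,Xy\big)\,,\qquad\cc:=\cc_\inn+\cc_\ex\,.
$$
The operator $D_0^{-1}X+X^*D_0^{-1}$ has order $-1$. Hence, by \eqref{X}, the quadratic forms
\be\label{forms}
\cc(y)\quad\text{and}\quad\cc_\ex(y)+\beta\int_\Gamma\cos\theta\,|y|^2\quad\text{are continuous on }H^{-1/2}(\Gamma)\,.
\ee
Also, $2\re(Dy,Xy)=\cc(y)$ for smooth $y$.

By the assumption on $k$, for each $f\in H^{1/2}(\Gamma)$ there is a unique $G\in\Y$ with $D_\inn G=f$ in $\Gamma_N$. By Lemma \ref{poh},
\be\label{kG}
\kappa(G)=\cc_\inn(G)-2\re(f,XG)\,.
\ee
For $x\in\Omega$, let $\phi$ be the average of $\phi^x$ over the rotations about the polar axis. Let $\Phi$ be the trace on $\Gamma$ of the same average of $c_k^{-1}\Phi_x$. Put $f_x:=D\Phi$, and let $G_x$ be the solution corresponding to $f=f_x$.

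\begin{lemma}\label{nonzero}
$\kappa(G_x)>0$ for almost every $x\in\Omega$.
\end{lemma}
\begin{proof}
By \eqref{kG}, $f\mapsto\kappa(G)$ is a continuous, non-negative Hermitian form on the zonal part of $H^{1/2}(\Gamma)$. It is not zero, by part 2 of Lemma \ref{poh}. So its null vectors form a proper closed subspace.

The $l$-th coefficient of $f_x$ is a nonzero constant times $j_l(k|x|)P_l(x_3/|x|)$. Hence the $f_x$, $x\in\Omega$, span a dense subspace. The real-analytic function $x\mapsto\kappa(G_x)$ is therefore not identically zero.
\end{proof}

\subsection{Divergence of the Picard series.}
Put $\sigma_l:=(2l+1)^{1/2}|j_l(k)|$. By \eqref{bessel},
\be\label{sigma}
\sigma_l/\sigma_{l+1}\asymp l+1\,,\qquad\sigma_l\le C^{l+1}/l!\,.
\ee
Let $g$ be zonal and $v=v_g|\Gamma$, and let $e$ be the trace of a zonal radiating solution with far field $e^\infty$. Separation of variables and \eqref{bessel} give
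\be\label{norms}
\|g\|^2\asymp\sum_l\sigma_l^{-2}|v_l|^2\,,\qquad\|e^\infty\|^2\asymp\sum_l\sigma_l^2|e_l|^2\,.
\ee

\begin{lemma}\label{lower}
If $\kappa(G_x)>0$, there is $c>0$ such that, for all small $t$,
$$
\epsilon(t):=\min_{g\ {\rm zonal}}\big(t\|g\|^2+t^{-1}\|Fg-\phi\|^2\big)\ge c\,\Big(\frac{\log\ell}{\ell}\Big)^2\,.
$$
\end{lemma}
\begin{proof}
Write $f=f_x$, $G=G_x$ and $N:=\lceil2\ell/\log\ell\rceil$. Suppose that $N^2\epsilon(t)\to0$ along a sequence $t\to0$; all limits below are taken along it. Let $g$ be the minimizer, and define on $\Gamma$
$$
v:=v_g\,,\qquad e:=w_g-\Phi\,,\qquad\tilde y:=v+\Phi\,,\qquad y:=\tilde y+e=u_g\,.
$$
Then $e^\infty=Fg-\phi$. The boundary conditions say that $y\in\Y$ and that
\be\label{eq}
D_\ex y=Dv\,,\quad\text{equivalently}\quad D_\inn\tilde y=f+D_\ex e\,,\qquad\text{in }\Gamma_N\,.
\ee

We first show that $v$ and $e$ are almost orthogonal. Since $\|g\|\,\|e^\infty\|\le\epsilon(t)$ and $\|e^\infty\|^2\le t\epsilon(t)$, \eqref{norms} gives
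\be\label{orth}
(v,e)\to0\,,\qquad e_l\to0\ \text{ for each }l\,.
\ee
By \eqref{X}, $|(Dv,Xe)|\le C\sum_l(l+1)|v_l|\,(|e_{l-1}|+|e_{l+1}|)$, with $e_{-1}=0$. By \eqref{sigma} and \eqref{norms}, the terms with $l\le N$ contribute at most $CN^2\|g\|\,\|e^\infty\|$. For the others, use $|v_l|\le C\sigma_l\|g\|$, $\|e\|_{1/2}\le C(1+\|g\|)$, and $\sum_{l>N}(l+1)\sigma_l\le t$, which holds for small $t$. Thus
\be\label{edge}
|(Dv,Xe)|\le CN^2\epsilon(t)+Ct\|g\|(1+\|g\|)\to0\,.
\ee

Now apply part 1 of Lemma \ref{poh} to $y$, with $p=Dv-(D_\ex-D_0)y$. Since $Dv=D\tilde y-f$, we get
\be\label{key}
0\le\kappa(y)=\cc_\ex(y)-\cc(\tilde y)+2\re(f,X\tilde y)-2\re(Dv,Xe)\,.
\ee

Let $m:=\max\{1,\|y\|_{L^2(\Gamma)}\}$. Since $v+e=y-\Phi$, \eqref{orth} shows that $v/m$ and $e/m$ are bounded in $L^2(\Gamma)$ and that $e/m\rightharpoonup0$. Along a subsequence, $1/m\to\omega\in[0,1]$, and both $y/m$ and $\tilde y/m$ converge to the same $y_\infty$, weakly in $L^2(\Gamma)$ and strongly in $H^{-1/2}(\Gamma)$.

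The limit is supported in $\overline{\Gamma_N}$, and $D_\inn y_\infty=\omega f$ in $\Gamma_N$ by \eqref{eq}. By part 3 of Lemma \ref{poh}, $y_\infty\in\Y$. Hence $y_\infty=\omega G$.

Divide \eqref{key} by $m^2$, and use \eqref{forms}, \eqref{edge} and \eqref{kG}:
\begin{align*}
0&\le\cc_\ex(y_\infty)-\cc(y_\infty)+2\omega\re(f,Xy_\infty)-\beta\int_\Gamma\cos\theta\,|y/m-y_\infty|^2+o(1)\\
&\le-\omega^2\kappa(G)-\beta a\,\|y/m-y_\infty\|^2_{L^2(\Gamma)}+o(1)\,.
\end{align*}
Therefore $\omega=0$ and $y/m\to0$ strongly in $L^2(\Gamma)$. But $\omega=0$ means that eventually $\|y/m\|_{L^2(\Gamma)}=1$, a contradiction.
\end{proof}

\begin{theorem}\label{ball}
Let $\Omega$ be the unit ball with the boundary conditions \eqref{bc}, where $\Gamma_N=\{\cos\theta>a\}$, $0<a<1$, and $b<\frac12$ is constant. Suppose that $k^2$ is neither a Dirichlet eigenvalue nor an eigenvalue of the interior mixed problem. Then $W(x)=+\infty$ for almost every $x\in\Omega$.
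\end{theorem}
\begin{proof}
By Lemma \ref{nonzero}, it suffices to consider $x$ with $\kappa(G_x)>0$. Suppose that $W(x)<+\infty$. The operator $F$ is injective and commutes with the rotations about the axis. Let $\rho_0\ge\rho_1\ge\dots>0$ be the moduli of its eigenvalues on zonal functions, with eigenvectors $\psi_i$, and put $q_i:=|\langle\psi_i,\phi\rangle|^2/\rho_i$. Then
$$
\sum_iq_i\le W(x)\,,\qquad\epsilon(t)=\sum_iq_i\,\frac{\rho_it}{\rho_i^2+t^2}\,.
$$
For $j\ge1$, let $r_j:=(\rho_{j-1}/\rho_j)^{1/2}$ and $t_j:=(\rho_{j-1}\rho_j)^{1/2}$. We have
$$
r_j\,\epsilon(t_j)\le\sum_{i<j}q_i\,\frac{\rho_{j-1}}{\rho_i}+\sum_{i\ge j}q_i\,\frac{\rho_i}{\rho_j}\,.
$$
Sum over the $j$ with $r_j\ge2$. For each $i$, the two resulting series are dominated by $\sum_{n\ge0}4^{-n}$. Hence
\be\label{gaps}
\sum_{j:\,r_j\ge2}r_j\,\epsilon(t_j)\le3W(x)<+\infty\,.
\ee

Let $\ell_j:=\log(1/\rho_j)$. By Lemma \ref{lower}, $\epsilon(t_j)\ge c(\log\ell_j/\ell_j)^2$ for large $j$. So \eqref{gaps} gives $r_j\le C\ell_j^2$, and
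$$
\ell_J=\ell_0+2\sum_{j\le J}\log r_j\le CJ\log\ell_J\qquad\text{for large }J\,.
$$
It follows that $\epsilon(t_j)\ge cj^{-2}$. Using \eqref{gaps} again, we get $\sum_jr_j/j^2<+\infty$. By the inequality of the means and Kronecker's lemma,
$$
\Big(\frac{r_1\cdots r_J}{J!}\Big)^{1/J}\le\frac1J\sum_{j\le J}\frac{r_j}j\to0\,.
$$
Since $\rho_J=\rho_0(r_1\cdots r_J)^{-2}$, this means that
\be\label{slow}
\big((J!)^2\rho_J\big)^{1/J}\to+\infty\,.
\ee

On the other hand, on zonal functions $F$ is the composition of the maps
$$
g\mapsto v_g|\Gamma\mapsto w_g|\Gamma\mapsto w_g^\infty\,.
$$
The middle one is bounded on $H^{1/2}(\Gamma)$. By \eqref{norms}, the outer ones are diagonal, with entries comparable to $\sigma_l$. Horn's inequality \cite[Chapter II]{GK} states that the product of the first $J$ singular values of a composition is at most the product of the corresponding quantities for the factors. With \eqref{sigma}, it gives
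$$
\prod_{j=0}^J(j!)^2\rho_j\le\prod_{j=0}^JC^{j+1}\qquad\text{for all }J\,.
$$
This contradicts \eqref{slow}.
\end{proof}

\begin{remark}
For this ball, $v|\Gamma\mapsto w|\Gamma$ is an isomorphism of $H^{1/2}(\Gamma)$, and $\varphi\mapsto(\SL\varphi)|\Gamma$ is an isomorphism from $H^{-1/2}(\Gamma)$ onto $H^{1/2}(\Gamma)$. Hence $F=LM^{-1}L^*$, with the Dirichlet operator $L$ and an isomorphism $M$, as in \cite[Theorem 4.14]{MP}. Only the sign condition on $M$ is missing.

The other criterion in that theorem fails as well. If $|\langle\psi,F\psi\rangle|\ge c>0$ for all $\psi$ with $\langle\psi,\phi^x\rangle=1$, then $c\,|\langle\psi,\phi^x\rangle|^2\le\langle\psi,|F|\psi\rangle$ for all $\psi$. This forces $W(x)<+\infty$.
\end{remark}

\begin{remark}
Fix $k$ as in Theorem \ref{ball} for $b=0$. By Subsection \ref{app-robin}, the ball satisfies \eqref{growth} for all $b<\frac12$ outside a set of dimension zero. For these same values, apart from a discrete set, $W=+\infty$ almost everywhere in $\Omega$. So, in Theorem \ref{main}, one cannot replace logarithmic growth by boundedness at non-regular points, even for almost every parameter.
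\end{remark}

\end{document}
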